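\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{tha}{Theorem A}
\newtheorem*{thb}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\one}{\mathbf 1}
\newcommand{\Y}{\mathcal Y}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\PSF}{\mathsf{PSF}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Endpoint sparse domination]{Endpoint sparse domination and weak type estimates for rough multilinear singular integrals}
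\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<q<\infty$ and let $\Omega\in L^q(\Sp^{mn-1})$ have mean zero. We find all exponents $(r_0,\dots,r_m)\in[1,\infty)^{m+1}$ for which the $m$-linear singular integral with kernel $\Omega(y/|y|)|y|^{-mn}$ obeys a sparse bound with constant $C\|\Omega\|_{L^q}$. The range is closed. It contains $(1,q',\dots,q')$ and the critical symmetric exponent, with no logarithmic condition on $\Omega$. This decides the boundary cases left open by Cao, Du and Yabuta. As a consequence we obtain the exact range of weak type estimates. It includes the limiting bilinear case $\frac1p+\frac1q=2$ of Dosidis and Slav\'ikov\'a and, in every dimension, the case of a single $L^1$ input raised by Honz\'ik.
\end{abstract}

\maketitle

\section{Introduction}

Calder\'on and Zygmund \cite{CZ} showed that a homogeneous singular integral needs no smoothness to be bounded on $L^p$, $1<p<\infty$. It is enough that the angular part of the kernel has mean zero and lies in $L\log L$. The weak type $(1,1)$ estimate came much later, through the work of Christ \cite{Ch}, Christ and Rubio de Francia \cite{CR}, and Seeger \cite{See}, among others. This paper concerns the $m$-linear operator
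\[
T_\Omega(f_1,\dots,f_m)(x)=\mathrm{p.v.}\int_{\R^{mn}}\frac{\Omega(y/|y|)}{|y|^{mn}}\prod_{i=1}^m f_i(x-y_i)\,dy,\qquad x\in\R^n,
\]
where $mn\ge2$ and $\Omega\in L^q(\Sp^{mn-1})$ has mean zero. The case $m=1$ is the classical one.

Some notation is needed to describe what is known. A family $\mathcal S$ of cubes in $\R^n$ is \emph{sparse} if there are pairwise disjoint sets $E_Q\subset Q$, $Q\in\mathcal S$, with $|E_Q|\ge |Q|/(2\cdot3^n)$. For $\vec r=(r_0,\dots,r_m)$ put
\[
\PSF^{\vec r}_{\mathcal S}(f_0,\dots,f_m)=\sum_{Q\in\mathcal S}|Q|\prod_{i=0}^m\av{f_i}_{r_i,Q},\qquad \av{f}_{r,Q}=|Q|^{-1/r}\|f\one_Q\|_r .
\]
We study the inequality
\begin{equation}\label{sparse}
|\langle T_\Omega(f_1,\dots,f_m),f_0\rangle|\le C\|\Omega\|_q\,\sup_{\mathcal S}\PSF^{\vec r}_{\mathcal S}(f_0,\dots,f_m).
\end{equation}
To say that it \emph{holds} means that one constant $C=C(m,n,q,\vec r)$ serves for all mean zero $\Omega\in L^q$ and all bounded, compactly supported $f_i$. For $m=1$, Conde-Alonso, Culiuc, Di Plinio and Ou \cite{CCDO} obtained a sparse bound with exponents $(1,q')$, but with the larger norm of $L^{q,1}\log L$ in place of $\|\Omega\|_q$.

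The multilinear theory began with Coifman and Meyer \cite{CM}. Rough kernels were treated by Grafakos, He and Honz\'ik \cite{GHH}, He and Park \cite{HP}, and Grafakos, He, Honz\'ik and Park \cite{GHHP}. Dosidis and Slav\'ikov\'a then found the strong type range for every $q>1$. All the ranges below are conveniently expressed through
\[
\theta(r)=\max\Big\{0,\,1-\frac q{r'}\Big\},\qquad 1\le r\le\infty .
\]
Note that $\theta(1)=1$, that $\theta(r)=0$ for $r\ge q'$, and that $\theta(r)\le1/r$.

\begin{tha}[{\cite[Theorem 2 and Proposition 3]{DS}}]
Let $1<q,p_1,\dots,p_m<\infty$ and $1/p=\sum_i1/p_i$. If $\sum_{i=1}^m\theta(p_i)<1$, then
\[
\|T_\Omega(f_1,\dots,f_m)\|_p\le C\|\Omega\|_q\prod_{i=1}^m\|f_i\|_{p_i}
\]
for every mean zero $\Omega\in L^q$. Otherwise the estimate fails for some such $\Omega$.
\end{tha}

For $m=2$ the condition reads $\frac1p+\frac1q<2$, and weak type in the case of equality was left open in \cite{DS}. Honz\'ik \cite{Hon} proved that weak type can fail for bounded $\Omega$ if two inputs lie in $L^1$, and asked what happens if only one does. Cen \cite{Cen} answered this for $n=1$, also for maximal truncations, and recorded that the case $n\ge2$ was open.

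Turning to sparse bounds, Barron \cite{Bar} proved \eqref{sparse} for $m=2$, $q=\infty$ and $r_0=r_1=r_2>1$. Grafakos, Wang and Xue \cite{GWX} reached unbounded $\Omega$: they proved it for $m=2$, $q>4/3$ and
\begin{equation}\label{gwx}
r_0=r_1=r_2>\max\Big\{\frac{24n+3q-4}{8n+3q-4},\ \frac{24n+q}{8n+q}\Big\}.
\end{equation}
Dan and Xue \cite{DX} treated all $m$ and all $q>1$. The best result so far is due to Cao, Du and Yabuta. It involves the condition
\begin{equation}\label{range}
\begin{cases}
\ \sum_{i=0}^m\theta(r_i)\le1,& n\ge2,\\[2pt]
\ \sum_{i=0}^m\theta(r_i)-\min_{0\le i\le m}\theta(r_i)\le 1,& n=1.
\end{cases}
\end{equation}

\begin{thb}[\cite{CDY}]
Let $1<q,r_0,\dots,r_m<\infty$ and $\sum_i1/r_i>1$. If \eqref{range} is true with strict inequality, then \eqref{sparse} holds. If \eqref{range} is false, then \eqref{sparse} does not hold.
\end{thb}

The case of equality is left undecided in \cite{CDY}, and $L^1$ averages are excluded. Our main result settles both.

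\begin{theorem}\label{main}
Let $mn\ge2$, $1<q<\infty$ and $1\le r_0,\dots,r_m<\infty$. Then \eqref{sparse} holds if and only if \eqref{range} is satisfied. In particular, it holds for $\vec r=(1,q',\dots,q')$ and for each permutation of this tuple.
\end{theorem}

\begin{remark}
For $m=2$ the open range \eqref{gwx} is replaced by the closed and optimal range
\[
r_0=r_1=r_2\ge\frac{3q}{3q-2}\quad(n\ge2),\qquad r_0=r_1=r_2\ge\frac{2q}{2q-1}\quad(n=1),
\]
valid for every $q>1$. For $m=1$ the theorem weakens the hypothesis $\Omega\in L^{q,1}\log L$ of \cite{CCDO} to $\Omega\in L^q$. For bounded $\Omega$, taking $q$ large gives a sparse bound whenever at most one $r_i$ equals $1$.
\end{remark}

The first consequence is the weak type counterpart of Theorem A.

\begin{corollary}\label{weak}
Let $1<q<\infty$, $1\le p_1,\dots,p_m\le\infty$ and $1/p=\sum_i1/p_i>0$. The estimate
\[
\|T_\Omega(f_1,\dots,f_m)\|_{L^{p,\infty}}\le C\|\Omega\|_q\prod_{i=1}^m\|f_i\|_{p_i}
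\]
holds for all mean zero $\Omega\in L^q$ and all bounded, compactly supported $f_i$ if and only if $\sum_{i=1}^m\theta(p_i)\le1$.
\end{corollary}

The second is a weighted estimate for the classes of Li, Martell and Ombrosi \cite{LMO}, in the normalization of Nieraeth \cite{Nie}.

\begin{corollary}\label{weighted}
Let $q$ and $\vec r$ be as in Theorem \ref{main} and satisfy \eqref{range}. Let $r_i<p_i<\infty$ for $1\le i\le m$, and suppose that $1/p=\sum_i1/p_i>1/r_0'$. Define $1/t_0=1/p-1/r_0'$ and $1/t_i=1/r_i-1/p_i$. For weights $w_1,\dots,w_m$ put $w=\prod_iw_i$ and
$[\vec w]=\sup_Q\av{w}_{t_0,Q}\prod_{i=1}^m\av{w_i^{-1}}_{t_i,Q}$. Then
\[
\|T_\Omega(f_1,\dots,f_m)w\|_p\le C\|\Omega\|_q\,[\vec w]^{\max_{0\le i\le m}t_i/r_i}\prod_{i=1}^m\|f_iw_i\|_{p_i}.
\]
\end{corollary}

\begin{remark}
Some comments on the corollaries follow.
\begin{itemize}
\item For $m=2$ the condition in Corollary \ref{weak} is $\frac1p+\frac1q\le2$. So weak type does hold in the limiting case of \cite{DS}, where strong type fails.
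\item Corollary \ref{weak} allows $p_1=1$ and $p_2,\dots,p_m\ge q'$. For bounded $\Omega$ it therefore allows $p_1=1$ and any $p_2,\dots,p_m>1$. This answers Honz\'ik's question in all dimensions. Maximal truncations are not treated here.
\item What is new in Corollary \ref{weighted} is the explicit bound when equality holds in \eqref{range}.
\end{itemize}
\end{remark}

The proof uses the stopping time scheme of \cite{CCDO,Bar}. The arguments of \cite{GWX,CDY} rely on decay of the high frequency pieces of the kernel. On the boundary of \eqref{range} these pieces have no uniform decay in the norms that are needed. We look instead for decay in the ratio between the scale of the kernel and the scale of the stopping cubes, and we obtain it from the regularity of the kernel in the radial direction. The new ingredient is Proposition \ref{key}. When two inputs have comparable frequencies, we average over dilations. The oscillatory integral that appears is of the kind used by Duoandikoetxea and Rubio de Francia \cite{DR}, and radial averaging of a different sort is used in \cite{Cen}. When one frequency dominates, we use a conical decomposition inspired by Seeger \cite{See}.

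Section \ref{s2} reduces the theorem to a local estimate, and Section \ref{s3} contains the $L^2$ analysis of the kernel. Theorem \ref{main} is proved in Section \ref{s4} and the corollaries in Section \ref{s5}. The only result on rough operators that we use is Theorem A with $p_1=\dots=p_m=m+1$. We write $d=mn$. Implicit constants, and the small constants $c>0$, depend only on $m$, $n$ and the exponents. A cube $R$ has center $c_R$ and side length $\ell(R)=2^{k(R)}$, and $\lambda R$ is its concentric dilate. Finally, $M_rf=(M|f|^r)^{1/r}$, where $M$ is the Hardy--Littlewood maximal operator over open cubes.

\section{Definitions and main lemmas}\label{s2}

Let $K(y)=\Omega(y/|y|)|y|^{-d}$. Fix a smooth radial function $\phi$ on $\R^d$ that equals $1$ for $|y|\le\frac12$ and $0$ for $|y|\ge1$. Put $\psi=\phi-\phi(2\,\cdot)$ and $K_k=K\psi(2^{-k}\cdot)$. For $\vec f=(f_0,\dots,f_m)$ define
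\[
\Lambda_k(\vec f)=\int K_k(x_0-x_1,\dots,x_0-x_m)\prod_{i=0}^mf_i(x_i)\,dx_0\cdots dx_m .
\]
This makes sense for every $\Omega\in L^1$, with or without cancellation.

\begin{lemma}\label{trunc}
If $\Omega\in L^q$ has mean zero and $1<q<\infty$, then
\[
\sup_{\mu\le\nu}\Big|\sum_{k=\mu}^\nu\Lambda_k(\vec f)\Big|\lesssim\|\Omega\|_q\prod_{i=0}^m\|f_i\|_{m+1}.
\]
The sums tend to $\langle T_\Omega(f_1,\dots,f_m),f_0\rangle$ as $\mu\to-\infty$ and $\nu\to\infty$.
\end{lemma}

\begin{proof}
We argue as in \cite{GWX}. The kernel of the sum is $K\phi(2^{-\nu}\cdot)-K\phi(2^{1-\mu}\cdot)$. By Fourier inversion for $\phi$, the form with kernel $K\phi(2^{-k}\cdot)$ is the integral against $\widehat\phi$ of the form of $T_\Omega$, evaluated at modulations of the $f_i$. Theorem A gives the bound. Convergence is clear for Schwartz functions and extends by density.
\end{proof}

From now on $\mu\in\Z$ is fixed, and all estimates are uniform in $\mu$. For a dyadic cube $R$ set
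\[
\Lambda_R(\vec f)=\Lambda_{k(R)}(f_0\one_R,f_1,\dots,f_m)\quad\text{if }k(R)\ge\mu,
\]
and $\Lambda_R=0$ otherwise. This form depends only on the functions $f_i\one_{3R}$. For a dyadic cube $Q$ let $\Lambda^Q=\sum_{R\subset Q}\Lambda_R$, where the sum is over dyadic $R$.

The next definition is a variant of the one in \cite{CCDO}.

\begin{definition}[Stopping collection]
Let $Q$ be a dyadic cube and $E\subset\R^n$ an open set with $|E|\le|Q|/2$. The associated \emph{stopping collection} $\LL$ with top $Q$ consists of the maximal dyadic cubes $L$ with $9L\subset E$. We let $\G$ be the family of dyadic cubes $R\subset Q$ with $9R\not\subset E$. For bounded $f$ supported in $3Q$ and $1\le r\le\infty$, put
\[
\|f\|_{\Y_r}=\max\Big\{\|f\one_{\R^n\setminus E}\|_\infty,\ \sup_{L\in\LL}\av f_{r,L}\Big\}.
\]
\end{definition}

These norms increase with $r$. The cubes of $\LL$ partition $E$ and are smaller than $Q$. Hence each of them is either contained in $Q$ or disjoint from it, and likewise for $3Q$. We have $Q\in\G$, and a dyadic cube $R\subset Q$ belongs to $\G$ exactly when it lies in no $L\in\LL$. Thus
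\begin{equation}\label{iter}
\Lambda_\G:=\sum_{R\in\G}\Lambda_R=\Lambda^Q-\sum_{L\in\LL,\ L\subset Q}\Lambda^L .
\end{equation}

\begin{lemma}\label{whit}
Let $R\subset Q$ be dyadic and suppose that $L\in\LL$ meets $3R$.
\begin{enumerate}
\item[(a)] If $R\in\G$, then $\ell(L)\le\ell(R)$, and so $L\subset3R$.
\item[(b)] If $\ell(R)\ge4\ell(L)$, then $R\in\G$.
\end{enumerate}
Moreover, for $1\le r\le\infty$:
\begin{enumerate}
\item[(c)] $\av f_{r,3R}\le\|f\|_{\Y_r}$ for every $R\in\G$.
\item[(d)] $\av f_{r,P}\lesssim\|f\|_{\Y_r}$ for every cube $P$ that contains a member of $\LL$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\ell(L)\ge2\ell(R)$, then $9R\subset9L\subset E$. This proves (a). In (b), the dyadic parent $\widehat L$ satisfies $9\widehat L\subset9R$, while $9\widehat L\not\subset E$. Part (c) follows from (a). In (d), maximality shows that $P$ is within distance $C\ell(P)$ of $\R^n\setminus E$. So every $L'\in\LL$ that meets $P$ has $\ell(L')\lesssim\ell(P)$ and lies in a fixed dilate of $P$. Summing over these $L'$ gives (d).
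\end{proof}

\begin{lemma}\label{reduce}
Let $1<q<\infty$, $1\le r_i<\infty$, and let $\Omega\in L^q$ have mean zero. Suppose that, for all stopping collections and all bounded $f_i$ supported in $3Q$,
\begin{equation}\label{local}
|\Lambda_\G(\vec f)|\lesssim\|\Omega\|_q\,|Q|\prod_{i=0}^m\|f_i\|_{\Y_{r_i}} .
\end{equation}
Then $T_\Omega$ satisfies \eqref{sparse}.
\end{lemma}

\begin{proof}
Given a dyadic cube $Q$, let
\[
E=\bigcup_{i=0}^m\big\{M_{r_i}(f_i\one_{3Q})>C_1\av{f_i}_{r_i,3Q}\big\},
\]
with $C_1$ so large that $|E|\le|Q|/2$. Since $9\widehat L\not\subset E$ for $L\in\LL$, we have $\|f_i\one_{3Q}\|_{\Y_{r_i}}\lesssim\av{f_i}_{r_i,3Q}$. By \eqref{iter} and \eqref{local},
\[
|\Lambda^Q(\vec f)|\le C\|\Omega\|_q|Q|\prod_i\av{f_i}_{r_i,3Q}+\sum_{L\in\LL,\ L\subset Q}|\Lambda^L(\vec f)|.
\]
Start from $\sum_{k=\mu}^\nu\Lambda_k=\sum_{k(Q)=\nu}\Lambda^Q$ and iterate. The process ends because $\Lambda^L=0$ when $k(L)<\mu$. The sets $Q\setminus E$ that arise are pairwise disjoint, so the cubes $3Q$ form a sparse family. Lemma \ref{trunc} finishes the proof.
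\end{proof}

\begin{lemma}\label{interp}
Fix a stopping collection. Let $\Phi(\Omega,f_0,\dots,f_m)$ be a multilinear form with $|\Phi|\le C\|\Omega\|_1\prod_i\|f_i\|_\infty$ for some finite $C$. Then the best constant $B$ in
\[
|\Phi(\Omega,\vec f)|\le B\,\|\Omega\|_q\prod_i\|f_i\|_{\Y_{r_i}}
\]
is a logarithmically convex function of $(1/q,1/r_0,\dots,1/r_m)\in[0,1]^{m+2}$. The same is true if some arguments of $\Phi$ are frozen.
\end{lemma}

\begin{proof}
By the a priori bound it suffices to consider simple functions. We have $\||f|^a\|_{\Y_{r/a}}=\|f\|_{\Y_r}^a$. Hence the proof of the multilinear Riesz--Thorin theorem applies without change: replace each argument $f$ by $|f|^{a(z)}\operatorname{sgn}f$, with the usual affine function $a(z)$, and use the three lines lemma.
\end{proof}

\section{Analysis of the kernel}\label{s3}

In this section $\|\Omega\|_2=1$, and no cancellation is assumed. For $x\in\R^n$ write $\bar x=(x,\dots,x)\in\R^d$.

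Fix $0\le i\le m$. The vector $(x_0-x_1,\dots,x_0-x_m)$ is the image of $(x_i-x_j)_{j\ne i}$ under an invertible linear map $A_i$ of $\R^d$. Put $H=K_0\circ A_i$ and $H_k=2^{-kd}H(2^{-k}\cdot)$, and define $T_kF(x)=(H_k*F)(\bar x)$ for $F\in L^2(\R^d)$. Then
\begin{equation}\label{transpose}
\Lambda_k(\vec f)=\int_{\R^n}f_i\;T_k\Big(\bigotimes_{j\ne i}f_j\Big).
\end{equation}
From here on the index $i$ is released, and we use only the following properties of $H$. It is supported in a fixed ball, $\|H\|_2\lesssim1$, and the function
\begin{equation}\label{h}
h(\xi)=|\xi\cdot\nabla\widehat H(\xi)|+\sum_{|\alpha|\le N}|\partial^\alpha\widehat H(\xi)|,\qquad N=m(n+1),
\end{equation}
satisfies $\|h\|_2\lesssim1$. For the second term of $h$ this follows from the compact support of $H$. For the first, homogeneity shows that $\widehat H(t\xi)$ is the Fourier transform of $K(A_iy)\psi(A_iy/t)$. Differentiate at $t=1$ and use Plancherel's theorem.

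An \emph{atom} on a cube $L$ is a function $b_L$ supported in $L$ with $\int b_L=0$ and $\|b_L\|_1\le|L|$. For $G\in L^2(\R^d)$ and $b\in L^1(\R^n)$ let
\[
G\star b(z)=\int_{\R^n}G(\bar x-z)b(x)\,dx,\qquad\text{so that}\qquad\int b(x)(G*F)(\bar x)\,dx=\int(G\star b)F .
\]

\begin{lemma}\label{dil}
Let $R$ be a dyadic cube of side $1$ and let $s\ge0$. Let $b$ be a sum of atoms on distinct dyadic subcubes of $R$ of side $2^{-s}$. If $\widehat G$ is smooth, then
\[
\|G\star b\|_2\lesssim2^{-s/4}\|b\|_1^{1/2}\big(\|\widehat G\|_2+\|\xi\cdot\nabla\widehat G\|_2\big).
\]
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{ray}
\int_1^2|\widehat b(t\zeta)|^2\,dt\lesssim2^{-s/2}\|b\|_1\qquad(\zeta\in\R^n).
\end{equation}
If $|\zeta|\le2^{s/2}$, cancellation gives $|\widehat b(t\zeta)|\lesssim2^{-s/2}\|b\|_1$, and \eqref{ray} follows because $\|b\|_1\le1$. If $|\zeta|>2^{s/2}$, put $e=\zeta/|\zeta|$ and majorize $\one_{[1,2]}$ by a smooth bump. After expanding the square, the left side of \eqref{ray} is at most a constant times
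\[
\iint|b(x)||b(x')|\big(1+2^{s/2}|e\cdot(x-x')|\big)^{-2}dx'\,dx .
\]
The last factor varies by a bounded ratio as $x'$ ranges over a cube of side $2^{-s}$. So $|b(x')|$ may be replaced by $\one_R(x')$, and the inner integral is $O(2^{-s/2})$. This proves \eqref{ray}.

The Fourier transform of $G\star b$ is $\widehat G(-\xi)\widehat b(\xi_1+\dots+\xi_m)$. Substitute $\xi\to t\xi$ and average over $t\in[1,2]$. By \eqref{ray},
\begin{align*}
\|G\star b\|_2^2&=\int_1^2t^d\int|\widehat G(-t\xi)|^2\,|\widehat b(t(\xi_1+\dots+\xi_m))|^2\,d\xi\,dt\\
&\lesssim2^{-s/2}\|b\|_1\int\sup_{1\le t\le2}|\widehat G(t\xi)|^2\,d\xi .
\end{align*}
Finally, the one-dimensional Sobolev inequality gives
\[
\sup_{1\le t\le2}|\widehat G(t\xi)|^2\lesssim\int_1^2\big(|\widehat G(t\xi)|^2+|(\xi\cdot\nabla\widehat G)(t\xi)|^2\big)\,dt .
\]
Integration in $\xi$ completes the proof.
\end{proof}

Let $v(x)=(1+|x|)^{-n-1}$ on $\R^n$. For a cube $R$ put
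\[
v_R(x)=v\Big(\frac{x-c_R}{\ell(R)}\Big),\qquad[u]_R=\Big(\frac1{|R|}\int|u|^2v_R\Big)^{1/2}.
\]
By the Cauchy--Schwarz inequality and the support of $H$,
\begin{equation}\label{easy}
|T_{k(R)}(u_1\otimes\dots\otimes u_m)(x)|\lesssim\prod_i[u_i]_R\qquad(x\in R).
\end{equation}
The next lemma treats inputs with frequencies in an annulus.

\begin{lemma}\label{annulus}
There are numbers $a_j\ge0$, $j\ge0$, with $\sum_ja_j^2\lesssim1$ and the following property. Let $R$ be a dyadic cube of side $2^k$, and let $b$ be a sum of atoms on distinct dyadic subcubes of side $2^{k-s}$. Let $j\ge-k$, and let $F=u_1\otimes\dots\otimes u_m\in L^2$ have Fourier support in $\{2^{j-1}\le|\xi|\le\sqrt m\,2^{j+1}\}$. Then
\[
\Big|\int b\,T_kF\Big|\lesssim2^{-s/8}a_{j+k}\,(|R|\,\|b\|_1)^{1/2}\prod_i[u_i]_R .
\]
\end{lemma}

\begin{proof}
By scaling we may take $k=0$. Let $\chi\in C_c^\infty(\R^d\setminus\{0\})$ equal $1$ for $\frac12\le|\xi|\le2\sqrt m$. Define $\widehat G=\widehat H\chi(2^{-j}\cdot)$ and $a_j=\|h\|_{L^2(2^j\supp\chi)}$. Then $H*F=G*F$ and
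\[
\|\xi\cdot\nabla\widehat G\|_2+\|(1+|y|)^NG\|_2\lesssim a_j .
\]
Let $W(z)=\prod_iv_R(z_i)$. For $x\in R$ we have $1/W(z)\lesssim(1+|\bar x-z|)^N$. Minkowski's inequality therefore gives $\|(G\star b)/W\|_2\lesssim a_j\|b\|_1$. Together with Lemma \ref{dil} and $\|b\|_1\le1$, this yields
\[
\int|G\star b|^2W^{-1}\le\|G\star b\|_2\,\|(G\star b)/W\|_2\lesssim2^{-s/4}a_j^2\|b\|_1 .
\]
Since $\int|F|^2W=\prod_i[u_i]_R^2$, the Cauchy--Schwarz inequality gives the result.
\end{proof}

We now consider inputs whose frequency is concentrated in one variable. We take it to be the first; the others are handled in the same way. Let $\sigma\ge1$ be an integer and put
\[
\eta=2^{-\sigma},\qquad\tau=\eta^{1/(n+1)} .
\]
Let $\Sigma$ be a maximal $\eta$-separated subset of $\Sp^{n-1}$, so that $\#\Sigma\lesssim\eta^{1-n}$. Partition $\R^n\setminus\{0\}$ into measurable cones $\Gamma_\omega$, $\omega\in\Sigma$, with $\big|\zeta/|\zeta|-\omega\big|\le\eta$ on $\Gamma_\omega$. Put
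\[
\Gamma_{j,\omega}=\big\{\xi\in\R^d:\ \xi_1\in\Gamma_\omega,\ \ 2^{j-1}\le|\xi_1|\le2^{j+1},\ \ |\xi_i|\le\eta2^{j+1}\text{ for }i\ge2\big\}.
\]
Let $D_\omega$ be the linear map of $\R^n$ that multiplies $\omega$ by $1/\tau$ and fixes $\omega^\perp$.

\begin{lemma}\label{cone}
There are numbers $a_{j,\omega}\ge0$, for $j\ge2\sigma$ and $\omega\in\Sigma$, with $\sum_{j,\omega}a_{j,\omega}^2\lesssim1$ and the following property. If $j+k\ge2\sigma$ and $F\in L^2$ has Fourier transform vanishing outside $\Gamma_{j,\omega}$, then for all $x$,
\[
|T_kF(x)|^2\lesssim a_{j+k,\omega}^2\,2^{-kd}\int v(2^{-k}D_\omega y_1)\prod_{i\ge2}v(2^{-k}y_i)\,|F(\bar x-y)|^2\,dy .
\]
The constants do not depend on $\sigma$.
\end{lemma}

\begin{proof}
Again take $k=0$. By mollifying an indicator function, choose $\chi=\chi_{j,\omega}$ equal to $1$ on $\Gamma_{j,\omega}$ and supported within distance $\eta2^{j-2}$ of it, with
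\[
|\partial^\alpha\chi|\lesssim(\eta2^j)^{-|\alpha|}\le\eta^{|\alpha|}.
\]
Let $e=(\omega,0,\dots,0)$. On $\supp\chi$ we have $|\xi|\approx2^j$ and $\big|\xi/|\xi|-e\big|\lesssim\eta$. In particular the supports have bounded overlap. So the numbers $a_{j,\omega}=\|h\|_{L^2(\supp\chi)}$ satisfy $\sum a_{j,\omega}^2\lesssim1$.

Let $\widehat G=\widehat H\chi$, so that $H*F=G*F$. On $\supp\chi$,
\[
|e\cdot\nabla\widehat G|\lesssim|\widehat H|\,|\nabla\chi|+|\xi|^{-1}|\xi\cdot\nabla\widehat H|+\eta|\nabla\widehat H|\lesssim\eta h,
\]
and $|\partial^\alpha\widehat G|\lesssim h$ for $|\alpha|\le N$. By Plancherel's theorem,
\begin{equation}\label{slab}
\int|G(y)|^2\big((1+|y|)^{2N}+\eta^{-2}|y_1\cdot\omega|^2\big)\,dy\lesssim a_{j,\omega}^2 .
\end{equation}
Since $|D_\omega y_1|\le|y_1|+|y_1\cdot\omega|/\tau$ and $\tau^{n+1}=\eta$,
\[
\Big(v(D_\omega y_1)\prod_{i\ge2}v(y_i)\Big)^{-1}\lesssim(1+|y|)^N\big(1+\eta^{-1}|y_1\cdot\omega|\big)\lesssim(1+|y|)^{2N}+\eta^{-2}|y_1\cdot\omega|^2 .
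\]
The lemma follows from \eqref{slab} and the Cauchy--Schwarz inequality.
\end{proof}

The two lemmas combine to give the main estimate of the paper.

\begin{proposition}\label{key}
Let $\LL$ be a stopping collection with top $Q$, and let $\|f_i\|_{\Y_2}\le1$ for $1\le i\le m$. Let $b_L$ be atoms on finitely many cubes $L\in\LL$ contained in $3Q$. Then, for every integer $s\ge0$,
\[
\Big|\sum_L\int b_L\;T_{k(L)+s}(f_1\otimes\dots\otimes f_m)\Big|\lesssim2^{-cs}|Q| .
\]
\end{proposition}

\begin{proof}
Let $\mathcal R$ be the set of dyadic cubes $R$ that contain one of the given cubes $L$ with $\ell(R)=2^s\ell(L)$. Let $b_R$ be the sum of the corresponding atoms. We must estimate $\sum_{R\in\mathcal R}\int b_R\,T_{k(R)}(\bigotimes_if_i)$. Note that
\[
\sum_R\|b_R\|_1\le\sum_L|L|\lesssim|Q|,\qquad\|f_i\|_2^2\lesssim|Q|,
\]
the latter by Lemma \ref{whit}(c). Below, $k$ always stands for $k(R)$.

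Let $\varphi\in C_c^\infty(\R^n)$ equal $1$ for $|\zeta|\le1$ and $0$ for $|\zeta|\ge2$. Let $S_j$ be the multiplier operator with symbol $\varphi(2^{-j}\zeta)$, and put $\Delta_j=S_j-S_{j-1}$. For $R\in\mathcal R$ we claim that
\begin{equation}\label{loc}
[f_i]_R+\sup_{j\ge-k}\big([S_jf_i]_R+2^{-j}[\nabla S_jf_i]_R\big)+\sum_{j\ge-k}[\Delta_jf_i]_R^2\lesssim1 .
\end{equation}
Indeed, $[u]_R^2\approx\sum_{l\ge0}2^{-l}\av u_{2,2^lR}^2$, so Lemma \ref{whit}(d) bounds the first term. The second follows by Minkowski's inequality, since $v_R(x+y)\le v_R(x)(1+2^{-k}|y|)^{n+1}$. For the third, let $P=2^lR$. Plancherel's theorem and Lemma \ref{whit}(d) give $\sum_j\|\Delta_j(f_i\one_{3P})\|_2^2\lesssim|P|$. On $P$, the same lemma gives
\[
|\Delta_j(f_i\one_{\R^n\setminus3P})|\lesssim2^{-j}\int_{\R^n\setminus3P}\frac{|f_i(z)|}{|z-c_P|^{n+1}}\,dz\lesssim(2^j\ell(P))^{-1}.
\]
Hence $\sum_{j\ge-k}\av{\Delta_jf_i}_{2,P}^2\lesssim1$, and \eqref{loc} follows.

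For $s<4$ the proposition follows from \eqref{easy} and \eqref{loc}. Let $s\ge4$ and $\sigma=\lfloor s/4\rfloor$. We expand
\[
\bigotimes_if_i=\bigotimes_iS_{2\sigma-k}f_i+\sum_{j>2\sigma-k}\ \sum_{i=1}^m\ \bigotimes_{i'<i}S_{j-1}f_{i'}\otimes\Delta_jf_i\otimes\bigotimes_{i'>i}S_jf_{i'} .
\]
The series converges in $L^2(\R^d)$, so it converges uniformly after $T_k$ is applied. Each of $S_{j-1}$ and $S_j$ equals $S_{j-\sigma}$ plus at most $\sigma$ operators $\Delta_{j-l}$ with $0\le l<\sigma$. Telescoping once more, we write $\bigotimes_if_i$ as a sum of terms of three types.
\begin{enumerate}
\item[I.] The product $\bigotimes_iS_{2\sigma-k}f_i$.
\item[II.] At most $m^2\sigma$ series $\sum_{j>2\sigma-k}F_j$. Here $F_j$ has the factor $\Delta_jf_i$ in one position $i$, the factor $\Delta_{j-l}f_{i'}$ in another position $i'$, and factors $S_{j'}f_{i''}$ with $j-\sigma\le j'\le j$ elsewhere. The indices $i$, $i'$ and $0\le l<\sigma$ do not depend on $j$ or $R$.
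\item[III.] The $m$ series $\sum_{j>2\sigma-k}F_j$ in which $F_j$ has the factor $\Delta_jf_i$ in one fixed position and $S_{j-\sigma}f_{i'}$ in every other position.
\end{enumerate}

\smallskip\noindent\textbf{Type I.}
By \eqref{easy} and \eqref{loc}, the gradient of $T_k(\bigotimes_iS_{2\sigma-k}f_i)$ is $O(2^{2\sigma-k})$ on $R$. The atoms have mean zero and live on cubes of side $2^{k-s}$. So the total contribution is at most $C2^{2\sigma-s}\sum_L|L|\lesssim2^{-s/2}|Q|$.

\smallskip\noindent\textbf{Type II.}
Lemma \ref{annulus} applies to each $F_j$. By \eqref{loc} and the Cauchy--Schwarz inequality in $j$,
\begin{align*}
\sum_{j>2\sigma-k}\Big|\int b_RT_kF_j\Big|
&\lesssim2^{-s/8}(|R|\,\|b_R\|_1)^{1/2}\sum_{j>2\sigma-k}a_{j+k}[\Delta_jf_i]_R[\Delta_{j-l}f_{i'}]_R\\
&\lesssim2^{-s/8}\|b_R\|_1^{1/2}\Big(\sum_{j\ge-k}a_{j+k}^2|R|\,[\Delta_jf_i]_R^2\Big)^{1/2}.
\end{align*}
The weights $v_R$ of the dyadic cubes of one generation have a bounded sum. Therefore
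\[
\sum_{R\in\mathcal R}\ \sum_{j\ge-k}a_{j+k}^2|R|\,[\Delta_jf_i]_R^2\lesssim\sum_{j\in\Z}\|\Delta_jf_i\|_2^2\sum_{k\ge-j}a_{j+k}^2\lesssim\|f_i\|_2^2\lesssim|Q| .
\]
By the Cauchy--Schwarz inequality in $R$, each series contributes $O(2^{-s/8}|Q|)$. All of them together contribute $O(s2^{-s/8}|Q|)$.

\smallskip\noindent\textbf{Type III.}
We may assume that $i=1$. Let $f_{j,\omega}$ have Fourier transform $\one_{\Gamma_\omega}\widehat{\Delta_jf_1}$, and put $U_\omega=\sum_{j\in\Z}|f_{j,\omega}|^2$. By Plancherel's theorem,
\begin{equation}\label{U}
\sum_\omega\|U_\omega\|_1\lesssim\|f_1\|_2^2\lesssim|Q| .
\end{equation}
Let $L\subset R$ be one of the cubes carrying $b_R$, and let $x\in L$. Apply Lemma \ref{cone} to $f_{j,\omega}\otimes\bigotimes_{i'\ge2}S_{j-\sigma}f_{i'}$. The integrals in $y_2,\dots,y_m$ are controlled by \eqref{loc}. The Cauchy--Schwarz inequality in $(j,\omega)$ then gives
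\[
\Big|\sum_{j>2\sigma-k}T_kF_j(x)\Big|^2\lesssim\sum_\omega2^{-kn}\int v\big(2^{-k}D_\omega(x-z)\big)U_\omega(z)\,dz .
\]
If $x'$ is another point of $L$, then $|2^{-k}D_\omega(x-x')|\lesssim2^{-s}/\tau\le1$. So $x$ may be replaced by $x'$ on the right. Let $\mathcal M_\omega U=\big(M(U\circ D_\omega^{-1})\big)\circ D_\omega$. This operator has the same weak type $(1,1)$ norm as $M$. Since $\det D_\omega=1/\tau$, the last sum is at most $C\tau X(x')$, where $X=\sum_\omega\mathcal M_\omega U_\omega$. The contribution of this series is therefore at most a constant times
\begin{equation}\label{III}
\tau^{1/2}\sum_L|L|\inf_LX^{1/2}\le\tau^{1/2}\int_{3Q}X^{1/2}.
\end{equation}
Let $\rho=2n^2/(2n^2+1)\in(\frac12,1)$. By Kolmogorov's inequality, H\"older's inequality and \eqref{U},
\[
\frac1{|3Q|}\int_{3Q}X^\rho\le\sum_\omega\frac1{|3Q|}\int_{3Q}(\mathcal M_\omega U_\omega)^\rho\lesssim\sum_\omega\Big(\frac{\|U_\omega\|_1}{|Q|}\Big)^\rho\lesssim(\#\Sigma)^{1-\rho}.
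\]
Now $\#\Sigma\lesssim\tau^{1-n^2}$ and $(1-\rho)/(2\rho)=1/(4n^2)$. So the average of $X^{1/2}$ over $3Q$ is $O(\tau^{-1/4})$, and \eqref{III} is $O(\tau^{1/4}|Q|)$. Since $\tau=2^{-\lfloor s/4\rfloor/(n+1)}$, the proof is complete.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{s4}

By Lemma \ref{reduce}, sufficiency follows once \eqref{local} is proved under condition \eqref{range}. Fix a stopping collection with top $Q$. For bounded $f$ supported in $3Q$ put
\[
P_Lf=\Big(f-\frac1{|L|}\int_Lf\Big)\one_L,\qquad P_kf=\sum_{L\in\LL,\ k(L)=k}P_Lf,\qquad Pf=\sum_{L\in\LL}P_Lf .
\]
Then $P_Lf$ is $2\|f\|_{\Y_1}$ times an atom. The operators $P_k$ and $P$ have norm at most $2$ on each $\Y_r$, and $\|f-Pf\|_\infty\le\|f\|_{\Y_1}$. When we display a single argument of a form, the other arguments are the functions $f_j$.

\medskip\noindent\textbf{Step 1. One bad function.}
We show that, for $1<q<\infty$ and each $i$,
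\begin{equation}\label{bad}
|\Lambda_\G(\dots,Pf_i,\dots)|\lesssim\|\Omega\|_q|Q|\,\|f_i\|_{\Y_1}\prod_{j\ne i}\|f_j\|_{\Y_{q'}} .
\end{equation}
Let $s\ge0$ and $1\le q\le\infty$. In \eqref{transpose} we have $\|H_k\|_q\lesssim2^{-kd/q'}\|\Omega\|_q$. So H\"older's inequality and Lemma \ref{whit}(d) give
\begin{equation}\label{triv}
|\Lambda_{k(L)+s}(\dots,P_Lf_i,\dots)|\lesssim\|\Omega\|_q|L|\,\|f_i\|_{\Y_1}\prod_{j\ne i}\|f_j\|_{\Y_{q'}},
\end{equation}
even with absolute values inside the integral. Define
\[
\Phi_s(\Omega,\vec f)=\sum_{\substack{L\in\LL,\ L\subset3Q\\ \mu\le k(L)+s\le k(Q)}}\Lambda_{k(L)+s}(\dots,P_Lf_i,\dots),
\]
which is a finite sum. We claim that, for $1<q<\infty$,
\begin{equation}\label{Phi}
|\Phi_s(\Omega,\vec f)|\lesssim2^{-cs}\|\Omega\|_q|Q|\,\|f_i\|_{\Y_1}\prod_{j\ne i}\|f_j\|_{\Y_{q'}} .
\end{equation}
For $q=2$ this is Proposition \ref{key}, by \eqref{transpose}. For $q=1$ and $q=\infty$ it holds with $c=0$, by \eqref{triv}. Lemma \ref{interp} gives the claim.

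In proving \eqref{bad} we may assume that $f_0$ is supported in $Q$. By Lemma \ref{whit}(a),
\[
\Lambda_\G(\dots,Pf_i,\dots)=\sum_{s\ge0}\ \sum_{L\in\LL,\ L\subset 3Q}\ \sum_{\substack{R\in\G\\k(R)=k(L)+s}}\Lambda_R(\dots,P_Lf_i,\dots).
\]
The terms $s=0,1$ are controlled by \eqref{triv}. For $s\ge2$, Lemma \ref{whit}(b) shows that every dyadic $R\subset Q$ of the given size that contributes belongs to $\G$. So the $s$th term equals $\Phi_s(\Omega,\vec f)$. Summing \eqref{Phi} proves \eqref{bad}.

\medskip\noindent\textbf{Step 2. The case $\sum_i\theta(r_i)\le1$.}
If $g_0,\dots,g_m$ are bounded and $Q'$ is a dyadic cube, Lemma \ref{trunc} applied to $g_0\one_{Q'},g_1\one_{3Q'},\dots,g_m\one_{3Q'}$ gives $|\Lambda^{Q'}(\vec g)|\lesssim\|\Omega\|_q|Q'|\prod_j\|g_j\|_\infty$. By \eqref{iter},
\begin{equation}\label{good}
|\Lambda_\G(\vec g)|\lesssim\|\Omega\|_q|Q|\prod_j\|g_j\|_\infty .
\end{equation}

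Suppose first that $r_i=1$ and $r_j=q'$ for $j\ne i$. Put $g_j=f_j-Pf_j$. Replace the functions $f_j$ by $g_j$ one at a time, starting with $j=i$. At each stage the difference has one argument $Pf_j$, and its other arguments are controlled in $\Y_{q'}$. So it is bounded by \eqref{bad}. The final term is bounded by \eqref{good}. This proves \eqref{local} for these $m+1$ tuples.

By Lemma \ref{interp}, with $\Omega$ frozen, \eqref{local} holds whenever
\begin{equation}\label{param}
\frac1{r_j}=\frac1{q'}+\frac{\theta_j}q\qquad(0\le j\le m)
\end{equation}
with $\theta_j\ge0$ and $\sum_j\theta_j=1$. In general we have $1/r_j\le1/q'+\theta(r_j)/q$, and the norms $\Y_r$ increase with $r$. Hence \eqref{local} holds whenever $\sum_j\theta(r_j)\le1$. This completes the proof of sufficiency for $n\ge2$.

\medskip\noindent\textbf{Step 3. The remaining exponents for $n=1$.}
Now $m\ge2$, and the numbers $\theta_j=\theta(r_j)$ satisfy $\sum_{j\ne i}\theta_j\le1$ for every $i$. By Step 2 we may assume that all $\theta_j>0$, so that \eqref{param} holds. Normalize $\|\Omega\|_q=\|f_j\|_{\Y_{r_j}}=1$ and expand $f_j=g_j+Pf_j$. A term containing some $g_i$ is covered by Step 2, with $r_i$ replaced by $q'$. It remains to estimate $\Lambda_\G(Pf_0,\dots,Pf_m)$. For this we do not need the cancellation of $\Omega$.

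For $y\in\Sp^{m-1}$ put $y_0=0$. The real numbers $y_0,\dots,y_m$ form a set of diameter at least $m^{-1/2}$, so two consecutive ones differ by at least $m^{-3/2}$. After splitting $\Omega$ into finitely many pieces, we may thus assume that there is a partition $\{0,\dots,m\}=I\cup J$, with $\#I\ge2$ and $J\ne\emptyset$, such that
\[
|y_i-y_j|\ge m^{-3/2}\qquad\text{whenever }\Omega(y)\ne0,\ i\in I,\ j\in J .
\]
Let $\mathcal P$ be the set of $\vartheta\in[0,1]^{m+1}$ with $\sum_I\vartheta_i\le1$ and $\sum_J\vartheta_j\le1$. Let $e_0,\dots,e_m$ be the unit vectors of $\R^{m+1}$. We claim that
\begin{equation}\label{single}
|\Lambda_R(\vec u)|\lesssim|R|\prod_{l=0}^m\av{u_l}_{\rho_l,3R},\qquad\text{where }\ \frac1{\rho_l}=\frac1{q'}+\frac{\vartheta_l}q,\quad\vartheta\in\mathcal P .
\end{equation}
A single scale improvement of this kind in dimension one is also used in \cite{CDY}. By scaling, monotonicity and the Riesz--Thorin theorem, it is enough to take $\ell(R)=1$ and $\vartheta=e_i+e_j$ with $i\in I$, $j\in J$. Fix $x_i$ and $x_j$. The integrand vanishes unless $|x_i-x_j|\gtrsim1$. As the other $m-1$ variables move, the argument of $K_0$ then sweeps out a hyperplane at distance $\gtrsim1$ from the origin. Radial projection onto the sphere shows that the integral of $|K_0|^q$ over this hyperplane is $O(1)$. H\"older's inequality gives \eqref{single}.

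Next, for $R\in\G$ of side $2^k$ and $s\ge0$,
\begin{equation}\label{singlegain}
|\Lambda_R(\dots,P_{k-s}f_i,\dots)|\lesssim2^{-cs}\|\Omega\|_q|R|\,\|f_i\|_{\Y_1}\prod_{l\ne i}\|f_l\|_{\Y_{q'}}
\end{equation}
for arbitrary $\Omega$ and $f_l$. For $q=2$, rescale and apply Lemma \ref{dil} with $G=H$ on each of the three dyadic intervals that make up $3R$. Then use the Cauchy--Schwarz inequality and Lemma \ref{whit}(c). For $q=1$ and $q=\infty$ the bound holds with $c=0$ by H\"older's inequality. Lemma \ref{interp} gives \eqref{singlegain} for $1<q<\infty$.

Since $J\ne\emptyset$, we have $\sum_I\theta_i\le1$. Since $\#I\ge2$ and all $\theta_i>0$, we have $\sum_J\theta_j<1$. Increase the $\theta_i$, $i\in I$, until $\sum_I\theta_i=1$, and redefine $r_i$ by \eqref{param}. This can only decrease the norms $\|f_i\|_{\Y_{r_i}}$. Now
\[
\kappa:=\sum_{i\in I}\frac1{r_i}=\frac{\#I}{q'}+\frac1q>1 .
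\]
For $\vec s=(s_i)_{i\in I}$ with $s_i\ge0$, let $\lambda(R,\vec s)$ be the value of $\Lambda_R$ with $P_{k(R)-s_i}f_i$ in the positions $i\in I$ and $Pf_j$ in the positions $j\in J$. By Lemma \ref{whit}(a), the quantity to be estimated is $\sum_{\vec s}\sum_{R\in\G}\lambda(R,\vec s)$.

For $i\in I$ and small $t>0$ we can write $(\theta_0,\dots,\theta_m)=te_i+(1-t)\vartheta$ with $\vartheta\in\mathcal P$. Interpolate between \eqref{singlegain} and \eqref{single}, using Lemma \ref{whit}(c) and Lemma \ref{interp}. Choosing $i$ with $s_i$ maximal, we obtain
\[
|\lambda(R,\vec s)|\lesssim2^{-c\max_is_i}|R| .
\]
On the other hand, let $\delta_s(R)=|R|^{-1}\sum|L|$, where the sum is over $L\in\LL$ with $L\subset3R$ and $\ell(L)=2^{-s}\ell(R)$. Then \eqref{single} gives
\[
|\lambda(R,\vec s)|\lesssim|R|\prod_{i\in I}\delta_{s_i}(R)^{1/r_i}\le|R|\Big(\sum_{i\in I}\delta_{s_i}(R)\Big)^\kappa .
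\]
The geometric mean of these two bounds, with weights $1-1/\kappa$ and $1/\kappa$, is
\[
|\lambda(R,\vec s)|\lesssim2^{-c'\max_is_i}\,|R|\sum_{i\in I}\delta_{s_i}(R),\qquad c'>0 .
\]
For each $s$ we have $\sum_{R\in\G}|R|\delta_s(R)\le3\sum_{L\subset3Q}|L|\lesssim|Q|$. Summing over $R$ and then over $\vec s$ proves \eqref{local}.

\medskip\noindent\textbf{Step 4. Necessity.}
This part is essentially contained in Theorem B. We recall the examples, which are of the type used in \cite{GHHP,CDY}. Suppose that \eqref{sparse} holds and \eqref{range} fails. Then there is $J\subset\{0,\dots,m\}$ with $\#J\ge2$, a proper subset if $n=1$, such that $\sum_J(1-q/r_i')>1$. Equivalently,
\begin{equation}\label{fail}
\frac{\#J-1}q+\sum_{i\in J}\frac1{r_i}>\#J .
\end{equation}
Also $\sum_i1/r_i\ge\sum_i\theta(r_i)>1$. Let $\delta>0$ be small and write $y_0=0$.

If $J$ is a proper subset, fix $z$ with $|z|=4$. Take $f_i=\one_{B(0,\delta)}$ for $i\in J$ and $f_i=\one_{B(z,1)}$ for $i\notin J$. Put $Z=\{y\in\R^d:y_i=y_j\text{ for }i,j\in J\}$ and $\beta=n$.

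If $J=\{0,\dots,m\}$, then $n\ge2$. Let $B'$ be the ball of radius $\delta$ about the origin in $\R^{n-1}$. Take $f_0=\one_{[0,1]\times B'}$ and $f_i=\one_{[3,4]\times B'}$ for $i\ge1$. Put $Z=(\R\times\{0\})^m$ and $\beta=n-1$.

In both cases $Z$ is a nonzero subspace of codimension $\beta(\#J-1)$. When $x_i\in\supp f_i$ for all $i$, the vector $y=(x_0-x_i)_{i=1}^m$ has $|y|\approx1$, and $y/|y|$ lies in the set $V$ of unit vectors within distance $C\delta$ of $Z$. Let $\Omega$ be $\one_V$ minus its mean. Then $\Omega\ge\frac12$ on $V$, and so
\[
\langle T_\Omega(f_1,\dots,f_m),f_0\rangle\gtrsim\delta^{\beta\#J},\qquad\|\Omega\|_q\lesssim\delta^{\beta(\#J-1)/q}.
\]
A cube that meets all the supports has side $\gtrsim1+|x|$ for each of its points $x$. Hence, for every sparse family,
\[
\PSF^{\vec r}_{\mathcal S}(\vec f)\lesssim\prod_i\|f_i\|_{r_i}\int_{\R^n}(1+|x|)^{-n\sum_i1/r_i}\,dx\lesssim\delta^{\beta\sum_J1/r_i}.
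\]
As $\delta\to0$, \eqref{sparse} contradicts \eqref{fail}. Theorem \ref{main} is proved. \qed

\section{Derivation of the corollaries}\label{s5}

\begin{proof}[Proof of Corollary \ref{weak}]
We use the usual passage from sparse bounds to weak type, as in \cite{CCDO}. Suppose that $\Theta=\sum_{i=1}^m\theta(p_i)\le1$. Put $r_i=p_i$ if $p_i<\infty$ and $r_i=q'$ otherwise. Define $r_0$ by $1/r_0=1-\Theta/q$. Then $\theta(r_0)=1-\Theta$, so \eqref{range} holds. Since $\Theta\le1/p$ and $q>1$,
\[
\kappa:=\frac1{r_0}+\frac1p>1 .
\]
Normalize $\|\Omega\|_q=\|f_i\|_{p_i}=1$. It suffices to show that every bounded set $F$ of positive measure has a subset $F'$ with $|F'|\ge|F|/2$ and
\[
\int_{F'}|T_\Omega(f_1,\dots,f_m)|\lesssim|F|^{1-1/p}.
\]
By dilation we may assume that $|F|=1$. Let $F'$ be the set of points of $F$ where $M_{p_i}f_i\le C_1$ for all $i$ with $p_i<\infty$. If $C_1$ is large, then $|F'|\ge\frac12$. Let $|f_0|\le\one_{F'}$. Only cubes whose interior meets $F'$ contribute to a sparse form, so
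\[
\PSF^{\vec r}_{\mathcal S}(\vec f)\lesssim\int M_{r_0}\one_F\prod_{i:\,p_i<\infty}\min\{C_1,M_{p_i}f_i\}.
\]
The first factor is bounded in $L^{r_0,\infty}\cap L^\infty\subset L^{\kappa r_0}$. The others are bounded in $L^{p_i,\infty}\cap L^\infty\subset L^{\kappa p_i}$. By H\"older's inequality the integral is $O(1)$, and Theorem \ref{main} gives the estimate.

Conversely, suppose that $\Theta>1$. Then \eqref{fail} holds, with $p_i$ in place of $r_i$, for some $J\subset\{1,\dots,m\}$ with $\#J\ge2$. In the first example of Step 4 we have $T_\Omega(f_1,\dots,f_m)\gtrsim\delta^{n\#J}$ on $B(z,1)$, whereas
\[
\|\Omega\|_q\prod_i\|f_i\|_{p_i}\lesssim\delta^{n(\#J-1)/q+n\sum_J1/p_i}.
\]
So the weak type estimate fails as $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{weighted}]
Nieraeth \cite[Section 4]{Nie} proved the following. If an $m$-linear operator satisfies an $\vec r$-sparse bound with constant $B$ on bounded, compactly supported functions, then for all $p_i>r_i$ with $p<r_0'$ it satisfies the stated weighted inequality, with constant $CB[\vec w]^{\max_it_i/r_i}$. By Theorem \ref{main} we may take $B=C\|\Omega\|_q$.
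\end{proof}

\end{document}
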